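\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Two distances on the unit sphere]{On the extension of maps preserving two distances on the unit sphere of a JB$^*$-triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a JB$^*$-triple of dimension at least two, let $Y$ be a real Banach space, and let $\Delta$ be a bijection between their unit spheres which preserves the distances $1$ and $2$ in both directions. We prove that $\Delta$ extends to a surjective real linear isometry when $E$ is weakly compact, for example when $E=K(H)$. We obtain the same conclusion for every JB$^*$-triple, and so for every C$^*$-algebra, of dimension at least two when $\Delta$ is continuous. In contrast with the Mazur--Ulam property, this form of rigidity fails for general Banach spaces.
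\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Mazur--Ulam property} if every isometry from its unit sphere $S(X)$ onto the unit sphere of a real Banach space $Y$ extends to a real linear isometry from $X$ onto $Y$. The notion goes back to a problem of D. Tingley \cite{Ti}. M. Mori and N. Ozawa established the property for unital C$^*$-algebras \cite{MO}, and the case of JBW$^*$-triples was settled in \cite{BCFP,KP}. A.M. Peralta proved it for all weakly compact JB$^*$-triples \cite[Theorem 5.4]{Pe}, a class which includes the algebra $K(H)$ of compact operators on a complex Hilbert space. A recent preprint of OpenAI \cite{OAI} solves Tingley's problem in full: every real Banach space has the Mazur--Ulam property.

All these theorems assume that every distance is preserved. For maps defined on a whole normed space, Aleksandrov's problem asks whether one or two distances are already enough; see \cite{BQ,BB,RS}. Bijections of the sphere of a Hilbert space onto itself which preserve one distance are studied in \cite{Ge}. So it is natural to ask how much of the metric is needed in Peralta's theorem, with the target space still arbitrary.

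We shall call a bijection $\Delta:S(X)\to S(Y)$ a \emph{two-distance preserver} if
$$\|\Delta(x)-\Delta(y)\|=k\iff\|x-y\|=k\qquad(k=1,2;\ x,y\in S(X)).$$
Let $E$ be a JB$^*$-triple with $\dim_\CC E\geq2$ and let $Y$ be any real Banach space. We prove that a two-distance preserver $\Delta:S(E)\to S(Y)$ extends to a surjective real linear isometry in each of the following cases:
\begin{enumerate}[$(1)$]
\item $E$ is weakly compact, with no regularity assumed of $\Delta$ (Theorem \ref{t:wc});
\item $E$ is arbitrary and $\Delta$ is continuous (Theorem \ref{t:general}).
\end{enumerate}
These statements have no counterpart for general Banach spaces: they fail for the real spaces $c_0$ and $C[0,1]$, and also for $E=\CC$. Moreover, the distance $1$ cannot be replaced by any $r\in(1,2)$ (Remark \ref{r:sharp}). We do not know whether continuity can be omitted in $(2)$, and we can omit the distance $2$ only for Hilbert spaces (Corollary \ref{c:hilbert}).

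The extension theorems quoted above are not used, since $\Delta$ is not known to be an isometry until the end. We do borrow two ideas from \cite{Pe}: cutting convex pieces out of a face by means of orthogonal tripotents, and deriving additivity on orthogonal tripotents from two midpoints. The preservation of maximal faces by isometries is due to L. Cheng, Y. Dong and R. Tanaka \cite{CD,Ta}, and the reduction to $2\times2$ matrices comes from \cite{FP,KP}.

Section \ref{s:background} contains the background and two lifting lemmas. In Section \ref{s:equations} we solve the functional equations which will take the place of Mankiewicz's theorem. Weakly compact triples are treated in Section \ref{s:wc}. A general triple may have no non-zero tripotents, so in Section \ref{s:local} we work with elements which agree with a tripotent of the bidual on a piece of finite rank. In Section \ref{s:general} we pass from these elements to the whole sphere.

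\section{Basic background and references}\label{s:background}

The closed unit ball of a normed space $X$ is denoted by $\B_X$. Two vectors are \emph{adjacent} if their distance is $1$. We write $\TT$ for the unit circle and $\omega=e^{i\pi/3}$.

For JB$^*$-triples, their functional calculus and the six types of Cartan factors we refer to \cite{Ka,Chu}. Let $E$ be a JB$^*$-triple, put $M=E^{**}$, and let $L(a,b)x=\{a,b,x\}$. A tripotent $p\in M$ has Peirce subspaces $M_j(p)$ and contractive Peirce projections $P_j(p)$, $j=0,1,2$. The space $M_0(p)$ consists of the elements orthogonal to $p$, and $u\geq p$ means that $u-p$ is a tripotent orthogonal to $p$. Orthogonal elements satisfy $\|a+b\|=\max\{\|a\|,\|b\|\}$. The Peirce projections of orthogonal tripotents commute, and $M_0(p+u)=M_0(p)\cap M_0(u)$. Minimal tripotents will be called \emph{atoms}, and a tripotent has \emph{finite rank} if it is a finite sum of orthogonal atoms. We need the following facts.

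\begin{enumerate}[(F1)]
\item Each atom $e\in M$ defines $\varphi_e\in E^*$ by $P_2(e)x=\varphi_e(x)e$. This is the only norm-one functional on $M$ with value $1$ at $e$, and the $\varphi_e$ are the extreme points of $\B_{E^*}$. If $x\in\B_M$ and $\varphi_e(x)=1$, then $x\in e+M_0(e)$ \cite{FR85}.
\item The atoms generate a direct summand of $M$ which is an $\ell_\infty$-sum of Cartan factors, and $E$ projects isometrically into it \cite{FR85,FR86}. We call these the \emph{factors of $M$}, and write $x_C$ for the component of $x$ in a factor $C$. Cartan factors of finite rank are reflexive, those of rank one are Hilbert spaces, and those of infinite rank have type 1, 2 or 3.
\item If $u$ is a tripotent and $\|u\pm x\|\leq1$, then $x\perp u$ \cite[Lemma 3.3]{PT}.
\item Two atoms of a Cartan factor $C$ of rank at least two lie in a subtriple, isomorphic to $M_2(\CC)$ or to the symmetric matrices $S_2(\CC)$, whose atoms are atoms of $C$ (\cite[Lemma 3.10]{FP}, \cite[Lemma 3.7]{KP}).
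\item $E$ is \emph{weakly compact} if and only if it is a $c_0$-sum of elementary triples, that is, of closed spans of the atoms of Cartan factors. Then $E$ contains all atoms of $M$, its tripotents have finite rank, and each element is a norm convergent sum of non-negative multiples of orthogonal atoms \cite{BC}. If $e$ is a non-complete atom of an elementary triple, then $\{e\}^{\perp\perp}=\CC e$ in that triple \cite[Lemma 2.1]{Pe}.
\end{enumerate}

We say that a tripotent $q$ \emph{covers} an atom $e\in C$ if $e\perp M_0(q)$. This happens if $q\in C$ and either $e\in C_2(q)$ or $q$ is complete in $C$.

\begin{lemma}\label{l:cover}
Let $C$ be a factor of $M$ of infinite rank, $e\in C$ an atom and $U\in C$ a tripotent.
\begin{enumerate}[$(a)$]
\item There is $p\leq U$ of rank at most two with $U-p\perp e$.
\item Let $p\leq U$ satisfy $U-p\perp e$. If $U$ is not complete in $C$, there is an atom $v\in C$ with $v\perp U$ and $e\in C_2(p+v)$. If $U$ is complete in $C$, then $\varphi_e$ vanishes on $M_0(p)$.
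\end{enumerate}
\end{lemma}

\begin{proof}
In type 1 write $e=\langle\cdot,\xi\rangle\eta$. For $(a)$, restrict $U$ to the span of $U^*U\xi$ and $U^*\eta$. If $U$ is not complete, its kernel and cokernel are non-zero. We take for $v$ a rank-one partial isometry from the first to the second whose initial and final spaces contain the corresponding components of $\xi$ and $\eta$.

In types 2 and 3 let $j$ be the underlying conjugation. Then $J=Uj$ is an antiunitary of the range of $U$ with $J^2=\mp1$. Compressing $U$ by the projection onto a $J$-invariant subspace gives a tripotent of $C$. For $(a)$, use the smallest such subspace containing the projection of the range of $e$. For $v$, take an atom whose range is orthogonal to that of $U$ and contains the remaining component of the range of $e$.

Finally, if $U$ is complete then $P_0(p)e\in C_0(U)=\{0\}$. Since $\varphi_e$ is a multiple of $\operatorname{tr}(e^*\,\cdot)$, we get $\varphi_eP_0(p)=0$.
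\end{proof}

It follows that, in any factor $C$, a finite rank tripotent is dominated by a finite rank tripotent of $C$ covering finitely many prescribed atoms of $C$.

Given orthogonal atoms $e_1,\dots,e_n$ in $M$, put $q=\sum e_k$ and let $a=\sum\alpha_ke_k$ with $|\alpha_k|\leq1$. We define
$$\Phi(a;q)=\B_E\cap(a+M_0(q)),\qquad F_q=\Phi(q;q)=F_{e_1}\cap\dots\cap F_{e_n}.$$
The next lemma is a form of Kadison's transitivity theorem (cf. \cite{BFMP}).

\begin{lemma}\label{l:dense}
$\Phi(a;q)$ is weak$^*$ dense in $a+\B_{M_0(q)}$.
\end{lemma}

\begin{proof}
Each $M_2(e_k)\oplus M_1(e_k)$ is reflexive, by inspection of the Cartan factors. Since $P_0(q)=\prod P_0(e_k)$, the quotient $M/M_0(q)$ is reflexive. Hence $W=\operatorname{span}\{e_k\}\oplus M_0(q)$ has a reflexive, and therefore weak$^*$ closed, preannihilator in $E^*$. Thus $W$ is the bidual of $W\cap E$.

Given $y\in a+\B_{M_0(q)}$, Goldstine's theorem gives a net in $\B_{W\cap E}$ converging weak$^*$ to $y$. Its $n$ coordinates along the $e_k$ converge to those of $a$, and the coordinate map $W\cap E\to\CC^n$ is onto. A perturbation tending to zero in norm therefore puts the net in $E\cap(a+M_0(q))$. Now apply the function $\min\{t,1\}$ by the triple functional calculus. This respects orthogonal sums, fixes $a$, and again changes the net by terms tending to zero in norm.
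\end{proof}

We shall often combine this with the following consequence of the Hahn--Banach theorem:
\begin{equation}\label{e:hb}
\dist(K_1,K_2)=\dist\big(\overline{K_1}^{w^*},\overline{K_2}^{w^*}\big)\quad\text{for convex sets }K_1,K_2\subseteq E.
\end{equation}
To produce elements at distance exactly $1$ we need a little more. The argument uses convex series, as in \cite{Ja}.

\begin{lemma}\label{l:exact}
Let $x\in E$, $y\in a+\B_{M_0(q)}$, and let $r\neq0$ be a finite rank tripotent with $M_0(q)\subseteq M_0(r)$. Suppose that $x-y-r\in M_0(r)$ and $\|x-y-r\|<1$. Then $y$ belongs to the weak$^*$ closure of $\Phi(a;q)\cap(x-F_r)$. In particular, $\Phi(a;q)$ contains an element adjacent to $x$.
\end{lemma}

\begin{proof}
Put $\Phi=\Phi(a;q)$, $W=E\cap M_0(r)$ and $2\delta=1-\|x-y-r\|$. The convex set $K=\Phi+F_r-x$ lies in $W$. By Lemma \ref{l:dense} its weak$^*$ closure, and hence its norm closure, contains $2\delta\B_W$. Successive approximation writes each element of $\delta\B_W$ as $\sum_{n\geq1}2^{-n}k_n$ with $k_n\in K$. As $\Phi$ and $F_r$ are bounded, closed and convex, $K\supseteq\delta\B_W$.

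Take nets $f_\gamma\in\Phi$ and $g_\gamma\in F_r$ converging weak$^*$ to $y$ and $x-y$. Passing to convex combinations, we may assume that $d_\gamma=f_\gamma+g_\gamma-x$ tends to $0$ in norm. If $d_\gamma\neq0$, write $-\delta d_\gamma/\|d_\gamma\|=f'_\gamma+g'_\gamma-x$ with $f'_\gamma\in\Phi$ and $g'_\gamma\in F_r$. Then $(\delta f_\gamma+\|d_\gamma\|f'_\gamma)/(\delta+\|d_\gamma\|)$ lies in $\Phi\cap(x-F_r)$, and these elements converge weak$^*$ to $y$.
\end{proof}

\section{Three functional equations}\label{s:equations}

No continuity is assumed in this section, and $W$ denotes a real normed space. A map on a subset of a vector space is called linear, or affine, if it is the restriction of a real linear, or affine, map. Recall that a bounded map which is additive near the origin of a normed space is linear near the origin.

\begin{lemma}\label{l:sphere}
Let $V$ be a real Hilbert space and let $f:S(V)\to W$ be bounded.
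\begin{enumerate}[$(a)$]
\item If $\dim V\geq3$ and $f(a)-f(b)$ depends only on $a-b$ when $\|a-b\|\leq1$, then $f$ is affine.
\item If $\dim V\geq4$ and $f(a)-f(b)=f(a-b)$ whenever $\|a-b\|=1$, then $f$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Write $f(a)-f(b)=k(a-b)$. A triangle $OAB$ with sides and circumradius at most $1$ has a translate inscribed in $S(V)$. It therefore satisfies $k(B-A)=k(B-O)-k(A-O)$. Given small vectors $w,w'$, choose $O$ of length $1/2$ orthogonal to both. For distinct $A,B\in\{0,w,w+w'\}$ the circumradius of $OAB$ is at most $\|A-O\|\,\|B-O\|<1$. Hence $k(w+w')=k(w)+k(w')$. So $k$ agrees near $0$ with a linear map $T$. The map $f-T$ is locally constant on $S(V)$, and hence constant.

$(b)$ Fix $0<\|w\|\leq1$. The set $\Sigma=\{b\in S(V):b+w\in S(V)\}$ is a sphere of dimension at least two and radius at least $\sqrt3/2$. Any two of its points are therefore joined by a chain of adjacent points of $\Sigma$. For adjacent $b,b'\in\Sigma$ we have
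$$f(b+w)-f(b'+w)=f(b-b')=f(b)-f(b').$$
Thus $f(b+w)-f(b)$ is constant on $\Sigma$, and $(a)$ applies. The functional equation forces the constant term to vanish.
\end{proof}

\begin{corollary}\label{c:hilbert}
Let $V$ be a real Hilbert space of dimension at least four. Every bijection $\Delta:S(V)\to S(W)$ preserving the distance $1$ in both directions extends to a surjective linear isometry.
\end{corollary}

\begin{proof}
Two points $x,y\in S(V)$ have exactly one common neighbour in $S(V)$ if and only if $\|x+y\|=1$, and that neighbour is $x+y$. The involution $\theta(x)=\Delta^{-1}(-\Delta(x))$ preserves adjacency, so $\theta(x+y)=\theta(x)+\theta(y)$ for these pairs. By Lemma \ref{l:sphere}$(b)$, $\theta$ is linear. It has no fixed point on the sphere, so $\theta=-\mathrm{id}$ and $\Delta$ is odd. If $a,b$ are adjacent, then $\Delta^{-1}(\Delta(a)-\Delta(b))$ is adjacent to $a$ and to $-b$, and so equals $a-b$. Apply Lemma \ref{l:sphere}$(b)$ again.
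\end{proof}

For planes we need a different equation. We shall use that the sum of two non-degenerate arcs of the unit circle of a strictly convex plane has non-empty interior.

\begin{lemma}\label{l:arcs}
Let $Z$ be a strictly convex normed plane, $a:S(Z)\to W$ an odd map, and $h$ a bounded $W$-valued map on a subset of $Z$. Suppose that each $\nu_0\in S(Z)$ lies in an open arc $I$ for which there is a non-empty open set $O\subseteq Z$ with
$$h(z+\nu)=h(z)+a(\nu)\qquad(z\in O,\ \nu\in I).$$
Then $a$ is linear.
\end{lemma}

\begin{proof}
Fix $y_0\in O+\nu_0$. After shrinking $I$, we have
$$h(y+\nu-\nu')-h(y)=a(\nu)-a(\nu')$$
for $\nu,\nu'\in I$ and $y$ near $y_0$. For every subarc $I'$, the set $(I'-I')+(I'-I')$ is a neighbourhood of $0$. Applying the identity twice shows that, for small $d$, the difference $h(y+d)-h(y)$ is independent of $y$ near $y_0$. It is therefore additive, and hence linear, in $d$ near $0$. So $a$ is affine near $\nu_0$. Two affine maps which agree on an arc coincide. Thus $a$ is affine on $S(Z)$ and, being odd, linear.
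\end{proof}

The third lemma is of Gleason type. Its last step imitates Jacobi's diagonalization algorithm.

\begin{lemma}\label{l:gleason}
Let $C$ be a Cartan factor of rank at least two. Let $\tau$ be a bounded odd $W$-valued map on the finite rank tripotents of $C$ such that $\tau(p+u)=\tau(p)+\tau(u)$ for $p\perp u$. Then $\tau$ is linear.
\end{lemma}

\begin{proof}
Suppose first that $C$ is $M_2(\CC)$ or $S_2(\CC)$. These are spin factors: $C=V\oplus iV$ for a Euclidean space $V$ of dimension $4$ or $3$. The atoms are the elements $e=(s+it)/2$ with $s,t$ orthonormal in $V$, and $e$ is orthogonal to $\bar e=(s-it)/2$. For $\lambda=e^{i\vartheta}$ we have $\lambda e+\bar\lambda\bar e=s\cos\vartheta-t\sin\vartheta$. Hence
\begin{align*}
&\tau(s\cos\vartheta-t\sin\vartheta)+\tau(s\cos\vartheta+t\sin\vartheta)\\
&\qquad=\tau(\lambda e)+\tau(\bar\lambda\bar e)+\tau(\bar\lambda e)+\tau(\lambda\bar e)=\tau(\lambda s)+\tau(\bar\lambda s).
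\end{align*}
So, for $a,b\in S(V)$, the sum $\tau(a)+\tau(b)$ depends only on $a+b$. By oddness and Lemma \ref{l:sphere}$(a)$, $\tau$ is linear on $S(V)$, and likewise on $iS(V)$. Since $2\tau(e)=\tau(e+\bar e)+\tau(e-\bar e)=\tau(s)+\tau(it)$, it is linear on all tripotents.

In general, put $\tau(te)=t\tau(e)$ for atoms $e$ and $t\geq0$. We must show that $\sum\tau(v_k)=0$ whenever $v_1,\dots,v_n$ are such multiples of atoms with $\sum v_k=0$. The span of the atoms carries an inner product for which orthogonal atoms are orthonormal: a multiple of the trace form or, in type 4, of the defining inner product. Put $\sigma=\sum\|v_k\|^2$. If $\sigma>0$, expanding $\langle\sum v_k,\sum v_k\rangle=0$ gives $j\neq k$ with $\re\langle v_j,v_k\rangle\leq-\sigma/n^2$.

Replace $v_j,v_k$ by the two orthogonal terms of the spectral decomposition of $v_j+v_k$ in a subtriple given by (F4). By the first paragraph, this changes neither $\sum v_k$ nor $\sum\tau(v_k)$, and it reduces $\sigma$ to at most $(1-2/n^2)\sigma$. Iterating and using the boundedness of $\tau$, we get $\sum\tau(v_k)=0$.
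\end{proof}

\section{Two distances on a weakly compact JB$^*$-triple}\label{s:wc}

We begin by observing that the distance $2$ alone determines the maximal faces.

\begin{lemma}\label{l:faces}
Let $\Delta:S(X)\to S(Y)$ be a bijection preserving the distance $2$ in both directions, where $X,Y$ are Banach spaces. Then $\Delta$ induces a bijection between the maximal convex subsets of the two spheres, and $\Delta(-F)=-\Delta(F)$ for each such subset $F$.
\end{lemma}

\begin{proof}
Call a finite subset of a sphere \emph{flat} if its convex hull lies in the sphere. For a unit vector $c$, let $D(c)$ be the set of unit vectors at distance $2$ from $c$. We claim that $\{x_1,\dots,x_n\}$ is flat if and only if $D(c)\subseteq\bigcap_kD(x_k)$ for some unit vector $c$.

For a flat set, take $c$ to be its barycentre. Conversely, suppose inductively that $\{c,x_1,\dots,x_k\}$ is flat, with barycentre $b$. Then $-b\in D(c)\subseteq D(x_{k+1})$. A functional norming $b+x_{k+1}$ equals $1$ at $c,x_1,\dots,x_{k+1}$, which proves the claim.

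The maximal convex subsets are the maximal sets whose finite subsets are flat, so they are preserved. For such a set $F$ we have $-F=\bigcap_{x\in F}D(x)$. Indeed, if $y$ belongs to this intersection, every finite subset of $F\cup\{-y\}$ is flat.
\end{proof}

By (F1) and the Krein--Milman theorem, every convex subset of $S(E)$ lies in some $F_e$ with $e$ an atom. By Lemma \ref{l:dense}, $F_e\subseteq F_v$ forces $e=v$ for atoms $e,v$. Thus the $F_e$ are the maximal convex subsets of $S(E)$.

From now on $\Delta:S(E)\to S(Y)$ is a two-distance preserver. For a finite rank tripotent $p\neq0$ we write $G_p=\Delta(F_p)$. By Lemma \ref{l:faces}, $G_p$ is convex, $G_{-p}=-G_p$, and every convex subset of $S(Y)$ lies in some $G_e$ with $e$ an atom. For each atom $e$ we fix $\psi_e\in S(Y^*)$ equal to $1$ on $G_e$.

In the rest of this section $E$ is weakly compact.

\begin{lemma}\label{l:additive}
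Let $p\in E$ be a non-zero tripotent.
\begin{enumerate}[$(a)$]
\item $\Delta(-p)=-\Delta(p)$.
\item If $\mathcal U$ is a set of non-zero tripotents orthogonal to $p$, then $\Delta(F_p\cap\mathcal U^\perp)$ is convex.
\item $\Delta(p+u)=\Delta(p)+\Delta(u)$ for every non-zero tripotent $u\perp p$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Write $-\Delta(p)=\Delta(-p+t)$ with $t\perp p$. If $t\neq0$, choose an atom $u\perp p$ with $\varphi_u(t)=\|t\|$. Every element of $F_{p+u}$ is adjacent to $p$, and $-\Delta(-p-u)\in G_{p+u}$. Hence $-p-u$ is adjacent to $-p+t$. This is absurd, because $\|u+t\|>1$.

$(b)$ Let $e\leq p$ be an atom and $u\in\mathcal U$. Since $\|\Delta(u)\pm\Delta(p)\|=1$, we have $\psi_e(\Delta(u))=0$. So $\|\Delta(x)\pm\Delta(u)\|\geq1$ for $x\in F_p$. By (F3), $x\perp u$ is therefore equivalent to the convex conditions $\|\Delta(x)\pm\Delta(u)\|\leq1$.

$(c)$ Write $\Delta(p+u)+\Delta(p-u)=2\Delta(p+t)$ with $t\perp p$. The two points on the left are at distance $2$, so $p+t$ is adjacent to $p\pm u$. Hence $t\perp u$ by (F3). By $(b)$, $t$ is also orthogonal to every tripotent orthogonal to $p+u$, and so $t=0$. Interchanging $p$ and $u$ gives $\Delta(p+u)-\Delta(p-u)=2\Delta(u)$. Add the two identities.
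\end{proof}

Lemma \ref{l:gleason} now applies to each elementary summand of rank at least two. The summands of rank one need a separate argument.

\begin{proposition}\label{p:rankone}
Let $E=H\oplus_\infty E'$ with $H$ of rank one and $\dim_\CC E\geq2$. Then $\Delta$ is linear on $S(H)$.
\end{proposition}

\begin{proof}
If $E'=\{0\}$, use Corollary \ref{c:hilbert}. Assume that $E'\neq\{0\}$, and let $Z$ be the linear span of $\Delta(S(H))$. For each atom $u\in E'$, the functional $\psi_u$ vanishes on $Z$, and the set $L_u=\Delta(u+\B_H)$ is convex by Lemma \ref{l:additive}$(b)$.

We claim that $S(Z)=\Delta(S(H))$. Let $w=\Delta(b+t)\in S(Z)$, with $b\in H$ and $t\in E'$. As $w$ lies in no $G_u$ with $u\in E'$, we have $\|t\|<1$ and $\|b\|=1$. Suppose that $t\neq0$, and take an atom $u\in E'$ with $\varphi_u(t)=\|t\|$, so that $\|u-t\|<1$. Since $\psi_u(w)=0$, the set
$$K=\{k\in L_u:\|k-w\|=1\}=\{k\in L_u:\|k-w\|\leq1\}$$
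is convex. It equals $\Delta(\{u+c:c\in\B_H,\ \|c-b\|=1\})$, which is also the set of points of $L_u$ adjacent to $\Delta(u+b)$. Hence some $\psi\in S(Y^*)$ equals $1$ on $\Delta(u+b)-K$. Taking $c=0$ and $c=\omega b$ gives $\psi(\Delta(b))=1$ and $\psi(\Delta(\omega b))=0$.

Put $d=\Delta(b)+\Delta(\omega b)$. Then $\|d\|\geq1$, and $\|d\|\neq1$ because $\|b+\omega b\|=\sqrt3$. The point $\Delta(u+b)-d/\|d\|$ lies on the segment from $\Delta(u+b)$ to $\Delta(u-\omega b)$, so it belongs to $K$. This gives $1=\psi(d)/\|d\|<1$, and the claim follows.

If $\dim_\CC H\geq2$, Corollary \ref{c:hilbert} finishes the proof. Suppose that $H=\CC$. Each point of $S(Z)$ has exactly two neighbours in $S(Z)$, and only antipodal points are at distance $2$. So $Z$ is a strictly convex plane. Fix an atom $u\in E'$. Since $\Delta(u)+\B_Z\subseteq L_u$, we can define $h:\B_Z\to\B_H$ by
$$\Delta(u+h(w))=\Delta(u)+w.$$
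This map is injective, preserves adjacency, fixes $0$, and equals $\Delta^{-1}$ on $S(Z)$. It therefore takes a non-degenerate parallelogram with unit sides to a Euclidean rhombus, which is again a parallelogram.

Given $\nu_0\in S(Z)$, choose $\lambda_0\neq\nu_0$ in $S(Z)$ close to $\nu_0$, and put $\mu_0=-(\lambda_0+\nu_0)/\|\lambda_0+\nu_0\|$. These three vectors are pairwise independent, and $\lambda_0+\mu_0$, $\mu_0+\nu_0$ and $\lambda_0+\mu_0+\nu_0$ have norm less than $1$. For unit vectors $\lambda,\mu,\nu$ close to them, two parallelograms give
$$h(\lambda+\mu+\nu)-h(\lambda+\mu)=h(\mu+\nu)-h(\mu)=h(\nu).$$
By Lemma \ref{l:arcs}, $h$ is linear on $S(Z)$, and hence $\Delta$ is linear on $S(H)$.
\end{proof}

We can now establish our first main result.

\begin{theorem}\label{t:wc}
Let $E$ be a weakly compact JB$^*$-triple with $\dim_\CC E\geq2$, and let $Y$ be a real Banach space. Every bijection $\Delta:S(E)\to S(Y)$ which preserves the distances $1$ and $2$ in both directions extends to a unique surjective real linear isometry from $E$ onto $Y$.
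\end{theorem}

\begin{proof}
Lemmas \ref{l:gleason} and \ref{l:additive} and Proposition \ref{p:rankone} give a real linear map $T$, defined on the span of the atoms, which agrees with $\Delta$ on all non-zero tripotents. A unit vector in this span is a convex combination of tripotents in one face $F_e$, so $T$ maps it into $G_e$. Hence $T$ extends to a linear isometry of $E$ into $Y$.

The map $g=\Delta^{-1}T:S(E)\to S(E)$ preserves the distances $1$ and $2$ in both directions and fixes the tripotents. It remains to prove that $g$ is the identity.

Write $x\in S(E)$ as $p+y$, where $p$ is a tripotent, $y\perp p$ and $\|y\|<1$. For an atom $e$, the conditions $x\in F_e$ and $\|x+e\|=2$ are equivalent. Therefore $g(x)=p+y'$ with $y'\perp p$ and $\|y'\|<1$. If $w\in\B_E$ is orthogonal to $p$, then $\|x-(\omega p+w)\|=\max\{1,\|y-w\|\}$. Consequently,
\begin{equation}\label{e:test}
\|y-w\|\leq1\iff\|y'-w\|\leq1\qquad\text{whenever $g$ fixes $\omega p+w$.}
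\end{equation}
This applies, in particular, to all tripotents $w\perp p$.

Suppose first that $y$ is a multiple of an atom $e\perp p$. By \eqref{e:test} and (F3), $y'$ is orthogonal to all tripotents orthogonal to $p+e$. So $y'$ lies in $J=\{e\}^{\perp\perp}$, computed in the weakly compact triple $E_0(p)$. By (F5), $J$ is either $\CC e$ or a summand of rank one. In both cases it is a Hilbert space whose unit vectors are tripotents. The cap $\{w\in S(J):\|y-w\|\leq1\}$ determines $y$, so $y'=y$.

Now let $y$ be arbitrary. By the case just treated, \eqref{e:test} holds for $w=-\beta e$, for every atom $e\perp p$ and $0\leq\beta\leq1$. Suppose that $t=\max\{\|y\|,\|y'\|\}>0$. The situation is symmetric in $y$ and $y'$, so we may assume that $y=te+y_1$ with $y_1\perp e$. For $1-t<\beta\leq1$ we have $\|y+\beta e\|>1$, and hence $\|y'+\beta e\|>1$. In the limit, $\|y'+(1-t)e\|\geq1$. A norming functional of this element must be $\varphi_e$, and $\varphi_e(y')=t$. Thus $y'=te+y_1'$ with $y_1'\perp e$.

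The pair $y_1,y_1'$ satisfies the same condition for atoms orthogonal to $p+e$, so we can repeat the argument. We obtain $y-y'=y_n-y_n'$, where the numbers $\max\{\|y_n\|,\|y_n'\|\}$ are successive coefficients in a spectral decomposition of $y$. They tend to $0$, so $y=y'$.
\end{proof}

\section{Linearity along a Cartan factor of the bidual}\label{s:local}

In this section and the next, $E$ is not weakly compact and $\Delta:S(E)\to S(Y)$ is a continuous two-distance preserver. Then $E$ is not reflexive. By (F2), for any finite set of atoms of $M$ there is an atom orthogonal to all of them.

\begin{lemma}\label{l:sign}
For $x,y\in S(E)$, the numbers $\|x-y\|-1$ and $\|\Delta(x)-\Delta(y)\|-1$ have the same sign.
\end{lemma}

\begin{proof}
In a normed plane, $\|x-y\|$ is non-decreasing as $y$ runs along a half circle from $x$ to $-x$ \cite[Proposition 31]{MSW}. So if $\|x-y\|<1$ we can join $y$ to $x$, and if $\|x-y\|>1$ we can join $y$ to $-x$, by a path avoiding the neighbours of $x$. The image path avoids the neighbours of $\Delta(x)$, and $\|\Delta(x)-\Delta(-x)\|=2$.
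\end{proof}

In particular, for $x\in S(E)$ and an atom $e$,
\begin{equation}\label{e:positive}
\dist(x,F_e)<1\ \Longrightarrow\ \psi_e(\Delta(x))>0.
\end{equation}
We also have
\begin{equation}\label{e:orth}
x\perp e\iff\Delta(x)\in(G_e+\B_Y)\cap(-G_e+\B_Y),
\end{equation}
and in this case $\psi_e(\Delta(x))=0$. Indeed, if $x\perp e$, Lemma \ref{l:exact} with $y=\pm e+x/2$ and $r=\mp e$ gives neighbours of $x$ in $F_{\pm e}$. Conversely, let $f_\pm\in F_{\pm e}$ satisfy $\|x-f_\pm\|\leq1$. Then $\varphi_e(x)=0$, so $f_+-x\in F_e$ and $x\perp e$.

For $f,f'$ in a common face $F_u$, define $m(f,f')\in F_u$ by
$$2\Delta(m(f,f'))=\Delta(f)+\Delta(f').$$
Let $v$ be an atom. If $f,f'\in F_v$, then $m(f,f')\in F_v$. By \eqref{e:orth}, we have $m(f,f')\perp v$ if $f,f'\perp v$, and also if $f\in F_v$ and $f'\in F_{-v}$.

Fix a factor $C$ of $M$, an atom $e\in C$ and a finite rank tripotent $p\in C$. A \emph{$(p,e)$-class} is a set $\Phi(p+u;q+u)$, where $q\geq p$ is a finite rank tripotent of $C$ covering $e$, and $u$ is an atom of $M$ orthogonal to $q$. The purpose of $u$ is to keep midpoints on the sphere.

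\begin{lemma}\label{l:classes}
The function $\psi_e\Delta$ takes a single value $\tau_e(p)$ on all $(p,e)$-classes. The map $\tau_e$ is odd, and additive on orthogonal tripotents.
\end{lemma}

\begin{proof}
Let $f\in\Phi(p+u;q+u)$ and $f'\in\Phi(-p+u;q+u)$. Then $m(f,f')$ is orthogonal to $q$, and hence to $e$. So $\psi_e(\Delta(f))=-\psi_e(\Delta(f'))$, and $\psi_e\Delta$ is constant on each class.

Consider two classes, given by $(q,u)$ and $(q',u')$. Choose $q''\geq q$ covering the atoms in a decomposition of $q'$, and an atom $u''$ orthogonal to $q'',u,u'$. In the list
$$(q,u),\quad(q,u''),\quad(q'',u''),\quad(q',u''),\quad(q',u')$$
consecutive classes intersect, by Lemma \ref{l:dense}. Thus $\tau_e$ is well defined and odd.

If $p_1\perp p_2$, take $q\geq p_1+p_2$ covering $e$, and take $f_\pm\in\Phi(p_1\pm p_2+u;q+u)$. Then $m(f_+,f_-)\in\Phi(p_1+u;q+u)$, so $2\tau_e(p_1)=\tau_e(p_1+p_2)+\tau_e(p_1-p_2)$. Interchange $p_1$ and $p_2$, and add.
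\end{proof}

If $x,f\in S(E)$ are adjacent, we put
$$x\ominus f=\Delta^{-1}(\Delta(x)-\Delta(f)).$$
This point is adjacent to $x$ and to $\Delta^{-1}(-\Delta(f))$. The next two lemmas begin to identify it with $x-f$.

\begin{lemma}\label{l:rough}
Let $v,v'$ be atoms with $M_0(v)=M_0(v')$, let $x\in S(E)\cap(v+v'+M_0(v))$, and put $K=F_v\cap(x-F_{v'})$. There is an atom $e'$, not orthogonal to $v$, such that $x\ominus f\in F_{e'}$ for every $f\in K$. In particular, $e'$ and $v$ lie in the same factor.
\end{lemma}

\begin{proof}
The set $K$ is non-empty by Lemma \ref{l:exact}. Every $f\in F_v$ satisfies $\|x-f\|\geq1$, with equality exactly on $K$. By Lemma \ref{l:sign}, $\Delta(K)=G_v\cap(\Delta(x)+\B_Y)$. So $\Delta(x)-\Delta(K)$ is a convex subset of $S(Y)$, and it lies in some $G_{e'}$.

Suppose that $e'\perp v$. Fix $f\in K$, and put $x_0=P_0(v)x$ and $z_0=P_0(v)(x\ominus f)$. Then $\|x_0-z_0\|\leq1$. By Lemma \ref{l:exact}, $v+(x_0+z_0)/2$ belongs to the weak$^*$ closure of $K$. By Lemma \ref{l:dense}, $v+z_0$ belongs to that of $F_{e'}$. Hence $\dist(K,F_{e'})\leq1/2$ by \eqref{e:hb}, and \eqref{e:positive} gives $f_1\in K$ with $\psi_{e'}(\Delta(f_1))>0$. But then $\psi_{e'}(\Delta(x))=1+\psi_{e'}(\Delta(f_1))>1$, which is impossible.
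\end{proof}

If $x$ has such a decomposition at several orthogonal atoms $v_k$, Lemma \ref{l:exact} provides one element $f$ belonging to all the corresponding sets $K$.

\begin{lemma}\label{l:phase}
Let $e\perp u$ be atoms and let $x\in S(E)\cap(\alpha e+tu+M_0(e+u))$, where $t>0$ and $\alpha=\lambda+\mu\neq0$ with $\lambda,\mu\in\TT$. Let $f\in F_{\lambda e}$ be adjacent to $x$. If $x\ominus f\in F_{\nu e+u'}$ for some $\nu\in\TT$ and some atom $u'\perp e$, then $\nu=\mu$.
\end{lemma}

\begin{proof}
The sets $F_{\nu e+u'}$ and $F_{\nu e+u}$ are $(\nu e,\lambda e)$-classes. The first of them gives $\psi_{\lambda e}(\Delta(x))=1+\tau_{\lambda e}(\nu e)$. Since $x\ominus f$ is adjacent to $x$, we have $|\alpha-\nu|\leq1$. If the inequality were strict, Lemma \ref{l:dense} and \eqref{e:hb} would give $\dist(x,F_{\nu e+u})<1$. Then $\psi_{\lambda e}(\Delta(x))<1+\tau_{\lambda e}(\nu e)$ by Lemma \ref{l:sign}, a contradiction. So $|\alpha-\nu|=1$, that is, $\nu\in\{\lambda,\mu\}$. Finally, $\nu=\lambda$ would give $\psi_{\lambda e}(\Delta(x))=2$.
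\end{proof}

\begin{proposition}\label{p:classes}
For every atom $e\in C$ and every finite rank tripotent $p\in C$ we have $\tau_e(p)=\re\varphi_e(p)$.
\end{proposition}

\begin{proof}
It is enough to prove that $\tau_e$ is linear. Its linear extension is then contractive and equals $1$ at $e$, so (F1) applies. If $C$ has rank at least two, use Lemmas \ref{l:gleason} and \ref{l:classes}.

Let $C$ have rank one. Define a linear contraction $\pi:Y\to\ell_\infty(S(C))$ by $\pi(w)=(\psi_e(w))_{e\in S(C)}$, and put $a(v)=(\tau_e(v))_{e\in S(C)}$ for $v\in S(C)$. Every $v\in S(C)$ covers all atoms of $C$. Hence $\pi\Delta=a(v)$ on $F_{v+u}$ for each atom $u\notin C$. We must prove that $a$ is linear.

Fix an atom $u\notin C$, and let $x\in F_u$ satisfy $x_C=v+v'$ with $v,v'\in S(C)$. Since $u=\omega u+\bar\omega u$, there is $f\in F_{v+\omega u}$ adjacent to $x$. Lemma \ref{l:rough}, applied to $v$ and to $\omega u$, gives $x\ominus f\in F_{e'+u'}$ with atoms $e'\in C$ and $u'\notin C$. Therefore
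\begin{equation}\label{e:pi}
\pi(\Delta(x))=a(v)+a(e').
\end{equation}

Suppose that $\dim_\CC C\geq2$. Given adjacent $b,v\in S(C)$, take $x\in F_{b+u}$. As $x\ominus f$ is adjacent to $x$ and to an element of $F_{-v}$, we have $\|e'-b\|\leq1$ and $\|e'+v\|\leq1$. These inequalities give $\re\langle e',b-v\rangle\geq1$, so $e'=b-v$. Thus $a(b)=a(v)+a(b-v)$, and Lemma \ref{l:sphere}$(b)$ applies.

Suppose now that $C=\CC e$, and identify $S(C)$ with $\TT$. Put $h(\lambda+\mu)=a(\lambda)+a(\mu)$ for $\lambda,\mu\in\TT$ with $0<|\lambda+\mu|<2$. By \eqref{e:pi} and Lemma \ref{l:phase},
$$\pi\Delta=h(\alpha)\ \text{ on }\Phi(\alpha e+u;e+u)\qquad(0<|\alpha|\leq1).$$
If $\alpha,\beta$ are two such numbers with $|\alpha-\beta|=1$, the corresponding sets contain adjacent elements by Lemma \ref{l:exact}. Hence $\|h(\alpha)-h(\beta)\|\leq1$.

Let $\lambda_1,\dots,\lambda_5\in\TT$ have sum zero and be close to the vertices of a regular pentagon. We claim that $s=\sum a(\lambda_k)$ vanishes. For each $k$, the other four vertices split into two pairs of non-consecutive vertices. The sums of these pairs, say $\alpha$ and $-\beta$, have modulus in $(0,1)$, and $\alpha-\beta=-\lambda_k$. So
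$$\|s-a(\lambda_k)\|=\|h(\alpha)-h(\beta)\|\leq1.$$
As $a(\lambda_k)$ has coordinate $1$ at $\lambda_k$, the coordinate of $s$ at $\lambda_k$ is non-negative.

If $s\neq0$, then $-s$ is a positive multiple of $\pi(\Delta(x))$ for some $x\in S(E)$. By \eqref{e:orth}, $x_C=\gamma e\neq0$. By \eqref{e:positive}, the coordinates of $s$ are negative on the arc $\{\nu\in\TT:|\nu-\gamma|<1\}$. This arc has length at least $2\pi/3$, so it contains some $\lambda_k$. The contradiction proves the claim.

We conclude that $h(\lambda_1+\lambda_2+\lambda_3)=h(\lambda_1+\lambda_2)+a(\lambda_3)$ whenever $\lambda_1,\lambda_2,\lambda_3$ are close to three distinct vertices of a regular pentagon. Lemma \ref{l:arcs} shows that $a$ is linear.
\end{proof}

\section{Two distances on an arbitrary JB$^*$-triple}\label{s:general}

We keep the assumptions of the previous section, and the factor $C$. Our next result splits $\Delta(x)$ into two terms to which Proposition \ref{p:classes} can be applied.

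\begin{proposition}\label{p:split}
Let $e_1,\dots,e_n$ be orthogonal atoms and let $x\in S(E)\cap\Phi(\sum t_ke_k;\sum e_k)$, where $0<t_k\leq1$ and at most one $t_k$ equals $1$. If $C$ has infinite rank, assume that at least five of the $e_k$ lie in $C$. Otherwise assume that some $e_k$ lies outside $C$. Choose $\lambda_k\in\TT$ with $\lambda_k+\bar\lambda_k=t_k$.

Then there is $f\in F_{\sum\lambda_ke_k}$ adjacent to $x$ such that $x\ominus f\in F_{\bar\lambda_ke_k}$ whenever $e_k\in C$. If some $e_k$ lies outside $C$, then also $x\ominus f\in F_{u'}$ for an atom $u'\notin C$.
\end{proposition}

\begin{proof}
Let $K_k$ and $e_k'$ be given by Lemma \ref{l:rough} for $v=\lambda_ke_k$ and $v'=\bar\lambda_ke_k$, and take $f\in\bigcap K_k$. The last assertion is then clear. It suffices to prove that $e_k'\in\TT e_k$ whenever $e_k\in C$. Indeed, for each such $k$ there is then $j$ with $e_j\perp e_k$ and $e_j'\perp e_k$, and Lemma \ref{l:phase} gives $e_k'=\bar\lambda_ke_k$.

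Fix $e_k\in C$ and drop the index $k$. Note that $e'\in C$. Call a tripotent $U\in M$ \emph{admissible} if one of the following holds:
\begin{enumerate}[$(i)$]
\item $C$ has infinite rank, and $U_C$ has rank at least four and is not complete in $C$;
\item $C$ has finite rank, and $U$ dominates an atom outside $C$.
\end{enumerate}
An admissible $U$ lies in the weak$^*$ closure of a $(p,e')$-class with $p\leq U_C$ and $U-p\perp e'$, and $p$ can be chosen to dominate a prescribed atom $v\leq U_C$. In case $(i)$, apply Lemma \ref{l:cover}$(a)$ to $U_C-v$, obtain $q$ from Lemma \ref{l:cover}$(b)$, and take the extra atom below $U_C-p$. In case $(ii)$, take $p=U_C$, take $q\geq p$ complete in $C$, and use an atom below $U$ outside $C$. By Proposition \ref{p:classes}, $\psi_{e'}\Delta$ equals $\re\varphi_{e'}(U)$ on this class.

Put $c=\psi_{e'}(\Delta(x))-1$. From \eqref{e:hb} and Lemma \ref{l:sign} we get
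\begin{equation}\label{e:ineq}
\re\varphi_{e'}(U)\geq c\qquad\text{if $U$ is admissible and }\|x-U\|<1.
\end{equation}

Fix $0<\rho<\min_jt_j$. If $C$ has finite rank, let $u$ be the spectral tripotent of $x-te$ for the interval $(\rho,1]$. Otherwise use that of $x-te-t_je_j$, where $e_j\in C$, $e_j\neq e$ and $t_j<1$. Then $u\perp e$, and for all $\mu\in\TT$ close to $1$ the tripotent $U_\mu=\lambda e+\mu u$ is admissible and satisfies $\|x-te-\mu u\|<1$. Choose a class for $U_\mu$ with $p\geq\lambda e$. By Lemma \ref{l:exact}, with $r=\bar\lambda e$, this class meets $K$. Since $\psi_{e'}\Delta=c$ on $K$, we obtain
\begin{equation}\label{e:equal}
\re\varphi_{e'}(U_\mu)=c.
\end{equation}

We now differentiate. For $h\in C$, the triple derivation $D=L(h,U_\mu)-L(U_\mu,h)$ generates automorphisms of $M$ which leave $C$ invariant and fix its complementary summand. They move $U_\mu$ through admissible tripotents, with initial velocity
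$$d(h)=\{h,U_\mu,U_\mu\}-\{U_\mu,h,U_\mu\}.$$
The element $x-U_\mu$ is the orthogonal sum of $\bar\lambda e$ and an element of norm less than $1$. Its only norming functional is therefore $\varphi_{\bar\lambda e}$. Put $\ell(h)=\re\varphi_{\bar\lambda e}(d(h))$. If $\ell(h)>0$, then $\|x-\exp(sD)U_\mu\|<1$ for small $s>0$, and \eqref{e:ineq} and \eqref{e:equal} give $\re\varphi_{e'}(d(h))\geq0$. Since $\ell(i\lambda e)=2\re(i\lambda^2)\neq0$, it follows that $\re\varphi_{e'}(d(h))=0$ for all $h\in\ker\ell$.

The space $M_1(e)$ is contained in $C$, and it is the sum of its intersections with $M_0(u)$ and $M_1(u)$. On these two subspaces, respectively,
$$d(h)=\tfrac12h,\qquad d(h)=h-2\lambda\mu\{e,h,u\}.$$
In both cases $d(h)\in M_1(e)$, so $\ell(h)=0$. Letting $\mu$ run through an arc, we conclude that $\varphi_{e'}$ vanishes on $M_1(e)$.

Thus $\varphi_{e'}=\varphi_{e'}P_2(e)+\varphi_{e'}P_0(e)$. The norms of the two terms add up to $1$, because $M_2(e)\perp M_0(e)$. As $\varphi_{e'}$ is extreme, one of the terms vanishes. Hence $e'\perp e$ or $e'\in\TT e$, and the first alternative is excluded by Lemma \ref{l:rough}.
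\end{proof}

We are ready for our second main result.

\begin{theorem}\label{t:general}
Let $E$ be a JB$^*$-triple with $\dim_\CC E\geq2$, and let $Y$ be a real Banach space. Every continuous bijection $\Delta:S(E)\to S(Y)$ which preserves the distances $1$ and $2$ in both directions extends to a unique surjective real linear isometry from $E$ onto $Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:wc} we may assume that $E$ is not weakly compact. We shall prove that
\begin{equation}\label{e:main}
\psi_e(\Delta(x))=\re\varphi_e(x)\qquad\text{for all atoms $e$ and all }x\in S(E).
\end{equation}
This is enough. The $\psi_e$ norm $Y$ and the $\re\varphi_e$ norm $E$, so \eqref{e:main} gives $\|\sum c_k\Delta(x_k)\|=\|\sum c_kx_k\|$ for all finite real combinations. The required extension is then $\sum c_kx_k\mapsto\sum c_k\Delta(x_k)$.

Fix $x$, an atom $e$ in a factor $C$, and $\varepsilon>0$. Choose $y=\sum s_jw_j$ with $\|x-y\|<\varepsilon/2$, where the $w_j$ are finitely many orthogonal spectral tripotents of $x$ in $M$, $0<s_j\leq1$, $s_1=1$, and $w_1$ dominates an atom. Put $U=\sum(w_j)_C$.

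We next choose a finite rank tripotent $q\in C$. If $C$ has finite rank, take $q\geq U$ complete in $C$. Otherwise apply Lemma \ref{l:cover}$(a)$ to each $(w_j)_C$, and let $p$ be the sum of the resulting tripotents. Take $q=p+v$ or $q=p$, according to the two cases of Lemma \ref{l:cover}$(b)$. In all cases $\varphi_e$ vanishes on $M_0(q)$. Moreover, $q$ covers $e$ if
\begin{equation}\label{e:case}
\text{$C$ has finite rank, or $x$ is orthogonal to some atom of $C$.}
\end{equation}

The tripotent $q$ is a sum of orthogonal atoms, each of which is either dominated by some $w_j$ or orthogonal to all $w_j$. Enlarge this family to an orthogonal family $e_1,\dots,e_n$ of atoms of the same kind. We include an atom below $w_1$. We also include five further atoms in $C$ if $C$ has infinite rank, and an atom outside $C$ otherwise. Change the coefficients of $y$ along the $e_k$ by less than $\varepsilon/2$, so that one of them is $1$ and the others lie in $(0,1)$. By Lemma \ref{l:dense} and \eqref{e:hb}, there is $x'\in S(E)$ with $\|x-x'\|<\varepsilon$ which satisfies the hypotheses of Proposition \ref{p:split}.

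Put $P=\sum_{e_k\leq q}\lambda_ke_k$ and $P'=\sum_{e_k\leq q}\bar\lambda_ke_k$. Then $M_0(P)=M_0(P')=M_0(q)$ and $\varphi_e(x')=\varphi_e(P+P')$. Proposition \ref{p:split} gives atoms $u,u'\perp q$ with
\begin{equation}\label{e:sum}
\Delta(x')=\Delta(f)+\Delta(z),\qquad f\in F_{P+u},\quad z\in F_{P'+u'}.
\end{equation}

Suppose that \eqref{e:case} holds. Then $F_{P+u}$ is a $(P,e)$-class and $F_{P'+u'}$ is a $(P',e)$-class. By Proposition \ref{p:classes}, $x'$ satisfies \eqref{e:main}. Since $\varepsilon$ is arbitrary and $\Delta$ is continuous, so does $x$.

Finally, let $C$ have infinite rank and let $x$ be arbitrary. Choose an atom $v_0\in C$ orthogonal to $P+u$, and take $\tilde f\in\Phi(-P+u;P+u+v_0)$. Then $\tilde f\perp v_0$ and $m=m(f,\tilde f)\perp P$, so the case already proved applies to both $\tilde f$ and $m$. Since $\varphi_e$ vanishes on $M_0(P)$,
$$\psi_e(\Delta(f))=2\re\varphi_e(m)-\re\varphi_e(\tilde f)=\re\varphi_e(P).$$
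In the same way $\psi_e(\Delta(z))=\re\varphi_e(P')$. By \eqref{e:sum}, $x'$ satisfies \eqref{e:main}, and by continuity so does $x$.
\end{proof}

For C$^*$-algebras our two theorems read as follows.

\begin{corollary}
Let $A$ be a C$^*$-algebra of dimension at least two, unital or not, and let $Y$ be a real Banach space. Every continuous two-distance preserver $S(A)\to S(Y)$ extends to a surjective real linear isometry. Continuity is not needed if $A$ is a compact C$^*$-algebra, in particular if $A=K(H)$.
\end{corollary}

We close with examples which delimit these results. All the maps below are homeomorphisms.

\begin{remark}\label{r:sharp}\rm
$(a)$ The triple $\CC$ must be excluded. Every homeomorphism of $\TT$ which commutes with multiplication by $\omega$ is a two-distance preserver.

$(b)$ There is no version for arbitrary Banach spaces. The function $\kappa(t)=t+\frac1{10}\sin2\pi t$ is odd and increasing, and $\kappa(t+1)=\kappa(t)+1$. Hence $x\mapsto\kappa\circ x$ is a non-linear two-distance preserver of the unit sphere of each of the real spaces $c_0$, $C[0,1]$ and $\ell_\infty^n$, $n\geq2$.

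$(c)$ The distance $1$ cannot be replaced by larger distances. Let $1<r<2$, and let $\kappa$ be a non-trivial homeomorphism of the closed unit disc which is the identity where $|\zeta|\geq r-1$. Applied in each coordinate, $\kappa$ gives a non-linear bijection of $S(\CC\oplus_\infty\CC)$ which preserves every distance in $[r,2]$ in both directions.
\end{remark}

\end{document}
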